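\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypotheses}[equation]{Hypotheses}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PX}{\mathrm{P}(\XX)}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\ph}{\widehat{\pi}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title[Lazy random walks: all marginals and sharp rates]{Lazy random walks on graphs: convergence for all marginals and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
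L\'eonard obtained displacement interpolations on a discrete metric graph as limits of Schr\"odinger bridges of slowed down random walks, under entropy and moment conditions on the marginals and boundedness conditions on the walk. We prove that convergence holds in total variation for all marginals if and only if it holds for Dirac marginals. This is always the case when the balls of the graph are finite, whatever the jump rates. On every finite graph we determine the exact order of the error, uniformly in the marginals. On $\ZZ$ the worst error in relative entropy is asymptotic to $2/k$, where $k$ is the slowing down parameter, while on $\ZZ^2$ convergence can be arbitrarily slow.

As a consequence, entropic optimal transport between purely atomic measures has a zero-temperature limit for every real-valued cost.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

McCann's displacement interpolations \cite{McC97} move mass along geodesics, and the behaviour of the entropy along them encodes curvature \cite{Vil09}. A discrete graph $(\XX,\sim)$ carries no nonconstant continuous path. L\'eonard \cite{Leo16} found a substitute by slowing down a random walk. Given a distance $d$, let $R^k$ be the walk that jumps from $x$ to $y$ at rate $k^{-d(x,y)}J_{t,x}(y)$, and let $\Ph^k$ solve the Schr\"odinger problem
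\begin{equation}\label{Sk}
H(P|R^k)\to\min;\qquad P_0=\mu_0,\ P_1=\mu_1. \tag{S$^k$}
\end{equation}
His main theorem states that $\Ph^k$ converges, as $k\to\infty$, to a random walk $\Ph$ on geodesics, whose endpoint law is a distinguished solution of the Monge--Kantorovich problem
\begin{equation}\label{MK}
\int d(x,y)\,\pi(dxdy)\to\min;\qquad \pi_0=\mu_0,\ \pi_1=\mu_1. \tag{MK}
\end{equation}
He also shows that the convergence holds in total variation and that $\Ph$ is Markov. The time marginals of $\Ph$ form the displacement interpolation.

That theorem has three groups of assumptions. The graph is locally finite and its edges have length at least one. The total jump rates are uniformly bounded. Finally, some coupling of $\mu_0$ and $\mu_1$ has finite entropy relative to the walk and gives the bridges of the walk a finite mean length; in particular the value $W_1(\mu_0,\mu_1)$ of \eqref{MK} is finite. The proof is a $\Gamma$-asymptotic expansion of the entropy. It needs the entropy to be finite, and it gives no rate.

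This paper removes these assumptions and finds the rate.

\subsection*{Notation}
We write $\PX$ for the probability measures on $\XX$, and $\|q\|$ for the total mass of $|q|$ when $q$ is a signed measure. Measures on countable sets are identified with their mass functions, and $\pi_0,\pi_1$ are the marginals of a measure $\pi$ on $\XX^2$. The canonical process is $(X_t)_{0\le t\le1}$. For a path measure $Q$, the images of $Q$ under $X_t$ and $(X_0,X_1)$ are $Q_t$ and $Q_{01}$, and $Q^{xy}=Q(\cdot\mid X_0=x,X_1=y)$ is its bridge. The relative entropy $H(p|q)=\int\log(dp/dq)\,dp$ is called finite when $p\ll q$ and the integrand is $p$-integrable.

\subsection*{Replacing entropy by cycles}
For arbitrary marginals, $\Ph^k$ still makes sense as the solution of Schr\"odinger's system. Its endpoint law satisfies a product identity along every cycle of pairs of vertices. These identities have limits as $k\to\infty$, and we call a measure that satisfies the limiting relations a \emph{ground state}. The key fact, Lemma \ref{comparison}, is that on a countable set two ground states differ at each point by no more than their marginals do. This gives uniqueness of the limit with no integrability assumption. It is also quantitative, and leads to the following results.
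\begin{itemize}
\item On any countable graph, $\Ph^k$ converges for all marginals as soon as the bridges of $R^k$ converge (Theorem \ref{main}).
\item On a finite graph, $\sup_{\mu_0,\mu_1}\|\Ph^k-\Ph\|$ is exactly of order $k^{-\gamma}$, where $\gamma$ is read off the minimal violations of cyclical monotonicity (Theorem \ref{rate}). For the graph distance on $N$ vertices, the smallest possible exponent is $1/\lceil N/2\rceil$.
\item Convergence is uniform over all marginals on $\ZZ$, and admits no rate on $\ZZ^D$ for $D\ge2$ (Theorem \ref{lattice}).
\end{itemize}

\subsection*{Earlier work}

\subsubsection*{Interpolations on graphs}
Hillion \cite{Hil14} constructed closely related interpolations between finitely supported measures by orienting the graph. Our description of $\Ph$ uses his orientation and adapts his proof that oriented paths are geodesics. Samson \cite{Sam22} developed entropic curvature along L\'eonard's interpolations, for finitely supported measures and bounded rates. He notes that the $M/M/\infty$ queue falls outside his assumptions. Our convergence theorem covers this walk.

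\subsubsection*{Entropic selection}
Describing entropic optimizers by identities along cycles is an idea of Bernton, Ghosal and Nutz \cite{BGN22,GNB22}. They treat problems with infinite value, and show that zero-temperature limit points are cyclically monotone. This identifies the limit when the optimal plan is unique. For the distance cost in Euclidean space, selection theorems are known under further assumptions \cite{DL18,Ley25,NZ26}. On the line, Ley \cite{Ley25} shows that limit points satisfy Kellerer's weak multiplicativity, which corresponds to condition (G2) below for cycles of length two. Gw\'o\'zd\'z \cite{Gwo26} recently showed that there may be no limit, for atomless marginals and a Lipschitz cost on a compact space. By Corollary \ref{atomic}, this never happens for purely atomic marginals. Our comparison lemma uses the alternating cycle argument familiar from finite matrix scaling; see \cite{BD89,Puk14}.

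\subsubsection*{Rates}
For a fixed finite linear program, Cominetti and San Mart\'in \cite{CS94} proved exponential convergence of the entropic penalization; see also \cite{SGG11} for the assignment problem. Weed \cite{Wee18} gave explicit bounds on the distance to the optimal face, and a lower bound built on one long cycle. His exponent involves the gap between the values of the vertices of the feasible polytope, which is not bounded below as the marginals vary. We bound the distance to the selected plan, uniformly in the marginals, with the exact exponent for each cost.

\subsection*{Outline of the paper}
Sections \ref{sec-limit} and \ref{sec-speed} state the results on the limit and on the speed of convergence. Ground states are studied in Section \ref{sec-ground}. Convergence is proved in Section \ref{sec-conv}, and the limit is described in Section \ref{sec-dyn}. Sections \ref{sec-rate} and \ref{sec-lattice} prove the rates.

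\section{Main results about the limit}\label{sec-limit}

\subsection*{The setting}
The following is assumed throughout.

\begin{hypotheses}\label{hyp}
The set $\XX$ is countable and has at least two points.
\begin{enumerate}
\item[($\sim$)] The undirected graph $(\XX,\sim)$ is connected and has no loops.
\item[($d$)] A \emph{chain} is a finite sequence $\zeta=(z_0\sim\dots\sim z_n)$, $n\ge0$. Its length is $\ell(\zeta)=\sum_i d(z_{i-1},z_i)$. The distance $d(x,y)$ is the infimum of the lengths of chains from $x$ to $y$.
\item[($J$)] The rate $J_{t,x}(y)$ is measurable in $t\in[0,1]$, positive if $x\sim y$ and zero otherwise. For each $x$, $\int_0^1J_{t,x}(\XX)\,dt<\infty$.
\end{enumerate}
\end{hypotheses}

Let $\Omega_\zeta$ be the set of right-continuous step paths that follow the chain $\zeta$, parametrized by their jump times $0<t_1<\dots<t_n<1$. The path space $\Omega$ is the disjoint union of the $\Omega_\zeta$. Each $\Omega_\zeta$ is open and closed in the Skorokhod topology. We put $\ell=\ell(\zeta)$ on $\Omega_\zeta$, and $\Omega^{xy}=\{X_0=x,X_1=y\}$. The set of geodesics is $\Gamma=\{\ell=d(X_0,X_1)\}$.

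Let $\Lambda$ be the measure on $\Omega$ that equals $\prod_iJ_{t_i,z_{i-1}}(z_i)\,dt_i$ on $\Omega_\zeta$, with unit mass on each constant path. Then $0<\Lambda(\Omega_\zeta)<\infty$. For real $k\ge1$, put $J^k_{t,x}(y)=k^{-d(x,y)}J_{t,x}(y)$ and
\[
R^k=k^{-\ell}e^{-V_k}\Lambda,\qquad V_k=\int_0^1J^k_{t,X_t}(\XX)\,dt .
\]
On $\{X_0=x\}$, this is the law of the walk with rates $J^k$ started at $x$, restricted to the event that it does not explode. We have used the counting measure as initial measure. Any other positive choice gives the same $\Ph^k$. As in \cite{Leo16}, let $G=\1_\Gamma\Lambda$. We set
\[
r(x,y)=G_{01}(x,y),\qquad r_k(x,y)=k^{d(x,y)}R^k_{01}(x,y).
\]

The first statement is classical (see \cite{Leo14,GNB22}). It defines $\Ph^k$ for all marginals.

\begin{proposition}\label{schrodinger}
For all $\mu_0,\mu_1\in\PX$ and $k\ge1$, exactly one probability measure of the form $\Ph^k=f(X_0)g(X_1)R^k$ has marginals $\mu_0$ and $\mu_1$ at times $0$ and $1$. It is Markov. Any solution of \eqref{Sk} with finite entropy equals $\Ph^k$.
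\end{proposition}

We write $\ph^k=\Ph^k_{01}$.

\subsection*{Ground states}
A \emph{cycle} is a sequence $C=(x_1,y_1,\dots,x_m,y_m)$ in $\XX$, with repetitions allowed and $x_{m+1}=x_1$. It determines the two lists of pairs $C^+=((x_i,y_i))_{i\le m}$ and $C^-=((x_{i+1},y_i))_{i\le m}$. Reversing the cycle exchanges them. For $c:\XX^2\to\mathbb R$, put $\partial c(C)=\sum_{C^+}c-\sum_{C^-}c$.

\begin{definition}
Let $c:\XX^2\to\mathbb R$ and $q:\XX^2\to(0,\infty)$. A finite positive measure $\pi$ on $\XX^2$ is a \emph{$(c,q)$-ground state} if, for every cycle $C$,
\begin{enumerate}
\item[\rm(G1)] $\partial c(C)>0$ implies $\prod_{C^+}\pi=0$;
\item[\rm(G2)] $\partial c(C)=0$ implies $\prod_{C^+}(\pi/q)=\prod_{C^-}(\pi/q)$.
\end{enumerate}
It is \emph{locally optimal} for $(c,q)$ if
\[
\Big(\sum_Dc\,\pi,\ \sum_D\pi\log\frac\pi q\Big)\le\Big(\sum_Dc\,\pi',\ \sum_D\pi'\log\frac{\pi'}q\Big)
\]
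in the lexicographic order, whenever $D\subset\XX^2$ is finite and $\pi'\ge0$ has the same marginals as $\pi$ and agrees with it outside $D$.
\end{definition}

\subsection*{Convergence}
When $\mu_0=\delta_x$ and $\mu_1=\delta_y$, we have $\Ph^k=R^{k,xy}$. So the following condition is necessary for convergence for all marginals:
\begin{equation}\label{B}
\text{for all $x,y\in\XX$, the bridge $R^{k,xy}$ converges narrowly as $k\to\infty$.}\tag{B}
\end{equation}
Our main result is that it is sufficient.

\begin{theorem}\label{main}
Assume \eqref{B}. Then $0<r<\infty$, and the following hold for all $\mu_0,\mu_1\in\PX$.
\begin{enumerate}
\item Exactly one $(d,r)$-ground state $\ph$ has marginals $\mu_0,\mu_1$. It is also the only coupling of $\mu_0,\mu_1$ that is locally optimal for $(d,r)$.
\item With $\Ph=\sum_{x,y}\ph(x,y)\,G^{xy}$, we have $\lim_{k\to\infty}\|\Ph^k-\Ph\|=0$.
\item The same limit is obtained if $\Ph^k$ is built from marginals $\mu_0^k\to\mu_0$ and $\mu_1^k\to\mu_1$.
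\end{enumerate}
\end{theorem}

\begin{proposition}\label{criteria}
Condition \eqref{B} holds in each of the following cases.
\begin{enumerate}[\rm(a)]
\item The balls of $(\XX,d)$ are finite.
\item Any two vertices are joined by a geodesic, and $\int_0^1\sup_xJ_{t,x}(\XX)\,dt<\infty$.
\end{enumerate}
\end{proposition}

Case (a) contains every graph of \cite{Leo16} and allows unbounded rates. Case (b) allows infinite degrees and arbitrarily short edges. Condition \eqref{B} can fail: if $x$ and $y$ are joined only through vertices $z_n$, $n\ge1$, with $d(x,z_n)=d(z_n,y)=1+1/n$, then $r(x,y)=0$.

If $W_1(\mu_0,\mu_1)<\infty$, a minimizer of $H(\cdot|G_{01})$ among the solutions of \eqref{MK} is locally optimal as soon as its entropy is finite. So Theorem \ref{main} recovers the limit of \cite{Leo16}.

\begin{theorem}[The dynamics of $\Ph$]\label{dynamics}
Assume \eqref{B} and let $\mu_0,\mu_1\in\PX$.
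\begin{enumerate}
\item $E_{\Ph}\,\ell=\int d\,d\ph=W_1(\mu_0,\mu_1)\in[0,\infty]$.
\item Let $\EE$ be the set of oriented edges that are used by some geodesic from $x$ to $y$ with $\ph(x,y)>0$. Let $\Omega_\EE$ be the set of paths all of whose jumps belong to $\EE$. There are functions $f,g\ge0$ such that
\[
\Ph=f(X_0)\,g(X_1)\,\1_{\Omega_\EE}\,\Lambda .
\]
\item $\Ph$ is Markov. Where $\Ph_t(z)>0$, its jump rates are $\1_\EE(z,w)J_{t,z}(w)\,g_t(w)/g_t(z)$. Here $g_t(z)=\int g(X_1)\1_{\Omega_\EE}\,d\Lambda_{t,z}$, and $\Lambda_{t,z}$ is the analogue of $\Lambda$ on $[t,1]$ for paths started at $z$.
\end{enumerate}
\end{theorem}

The static part of the proof does not use the graph, and gives the following.

\begin{corollary}\label{atomic}
Let $\mu,\nu$ be purely atomic probability measures and let $c$ be any real-valued cost. Let $\pi_\varepsilon$ be their entropic coupling, that is, the coupling of the form $f(x)g(y)e^{-c(x,y)/\varepsilon}\mu\otimes\nu$. As $\varepsilon\to0$, it converges in total variation to the unique $(c,1)$-ground state with marginals $\mu,\nu$.
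\end{corollary}

Proposition \ref{schrodinger} and Corollary \ref{atomic} are proved in Section \ref{sec-ground}, Theorem \ref{main} and Proposition \ref{criteria} in Section \ref{sec-conv}, and Theorem \ref{dynamics} in Section \ref{sec-dyn}.

\section{Main results about the speed of convergence}\label{sec-speed}

\subsection*{The exponent of a graph}
The \emph{excess} of a list of pairs $F=((x_i,y_i))_{i\le m}$ for a cost $c$ is
\[
\Delta(F)=\sum_ic(x_i,y_i)-\min_\tau\sum_ic(x_{\tau(i)},y_i),
\]
where $\tau$ runs over the permutations. By linear programming duality, $\Delta(F)=0$ if and only if there are functions $\varphi,\psi$ with $\varphi(x)+\psi(y)\le c(x,y)$, with equality on $F$. For $c=d$, Kantorovich--Rubinstein duality \cite{Vil09} gives
\begin{equation}\label{KR}
\Delta(F)=\min_{u\ 1\text{-Lipschitz}}\ \sum_i\big[d(x_i,y_i)-u(y_i)+u(x_i)\big].
\end{equation}

\begin{definition}
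An \emph{obstruction} is a list $F$ with $\Delta(F)>0$ whose proper sublists all have zero excess. We put
\[
\gamma(c)=\inf\{\Delta(F)/|F|:\ F\text{ is an obstruction}\},\qquad \gamma=\gamma(d).
\]
\end{definition}

By the duality criterion, an obstruction contains no pair twice. So a finite set $\XX$ has finitely many obstructions. Note that $\gamma$ does not depend on $J$.

\begin{theorem}\label{rate}
Assume that the balls of $(\XX,d)$ are finite.
\begin{enumerate}
\item For each finite $K\subset\XX$, we have $\|\Ph^k-\Ph\|=O(k^{-\gamma})$, uniformly over the marginals supported in $K$.
\item If $F=((x_i,y_i))_{i\le m}$ is an obstruction, $\mu_0=\frac1m\sum\delta_{x_i}$ and $\mu_1=\frac1m\sum\delta_{y_i}$, then $\liminf_kk^{\Delta(F)/m}\|\Ph^k-\Ph\|>0$.
\end{enumerate}
In particular, if $\XX$ is finite, then $\gamma>0$ and
\[
\sup_{\mu_0,\mu_1\in\PX}\|\Ph^k-\Ph\|\asymp k^{-\gamma}\qquad(k\to\infty).
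\]
\end{theorem}

\begin{corollary}\label{values}
Let $d$ be the graph distance of a locally finite graph. Then $\gamma=1$ for trees, and $\gamma=1/2$ for complete graphs with at least three vertices. The smallest value of $\gamma$ over the graphs with $N$ vertices is $1/\lceil N/2\rceil$.
\end{corollary}

The proof of Theorem \ref{rate} applies to any cost $c$ on a finite set that has an obstruction. With the notation of Corollary \ref{atomic}, the supremum over $\mu,\nu$ of the distance from $\pi_\varepsilon$ to its limit is exactly of order $e^{-\gamma(c)/\varepsilon}$; see Proposition \ref{staticrate}.

\subsection*{Arbitrary marginals on a lattice}
On an infinite graph, the constant in Theorem \ref{rate}-(1) may depend on $K$. On lattices, uniformity depends on the dimension.

\begin{theorem}\label{lattice}
Let $\XX=\ZZ^D$, with the graph distance and with $J_{t,x}(y)=1$ for $x\sim y$.
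\begin{enumerate}
\item If $D=1$, then for all $k\ge2$,
\[
\frac2k\le\sup_{\mu_0,\mu_1\in\PX}H(\Ph|\Ph^k)\le\frac2k+\frac3{k^2}.
\]
\item If $D\ge2$, then for any function $\varepsilon(k)\to0$ there are $\mu_0,\mu_1\in\PX$ such that $\|\Ph^k-\Ph\|\ge\varepsilon(k)$ for all large $k$.
\end{enumerate}
\end{theorem}

Thus no rate can be added to Theorem \ref{main}. On $\ZZ$, Pinsker's inequality gives $\|\Ph^k-\Ph\|=O(k^{-1/2})$ uniformly over all marginals. We do not know whether this can be improved to $O(1/k)$.

Theorem \ref{rate} and Corollary \ref{values} are proved in Section \ref{sec-rate}, and Theorem \ref{lattice} in Section \ref{sec-lattice}.

\section{Ground states and the Schr\"odinger problem}\label{sec-ground}

In this section $c:\XX^2\to\mathbb R$ and $q:\XX^2\to(0,\infty)$ are arbitrary.

\subsection*{Comparison}

\begin{lemma}\label{comparison}
Any two $(c,q)$-ground states $\pi,\pi'$ satisfy
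\[
\sup_{x,y}|\pi(x,y)-\pi'(x,y)|\le\|\pi_0-\pi'_0\|+\|\pi_1-\pi'_1\|.
\]
\end{lemma}

\begin{proof}
Put $\sigma=\pi-\pi'$. By symmetry it is enough to rule out $\sigma(a,b)>\|\sigma_0\|+\|\sigma_1\|$. Suppose that this holds. Let $B$ be the set of the last terms $y_m$ of all finite sequences $b=y_1,x_2,y_2,\dots,x_m,y_m$, $m\ge1$, with
\[
\sigma(x_{i+1},y_i)<0<\sigma(x_{i+1},y_{i+1}),\qquad 1\le i<m.
\]
Let $A$ be the set of all $x$ such that $\sigma(x,y)<0$ for some $y\in B$. Then $\sigma\ge0$ on $A^c\times B$ and $\sigma\le0$ on $A\times B^c$. If $a\notin A$, then
\[
\sigma(a,b)\le\sigma(A^c\times B)-\sigma(A\times B^c)=\sigma_1(B)-\sigma_0(A)\le\|\sigma_0\|+\|\sigma_1\|,
\]
contrary to our assumption. So $a\in A$. Taking $x_1=a$, we obtain a cycle $C$ with $\pi>\pi'$ on $C^+$ and $\pi'>\pi$ on $C^-$.

Since $\pi>0$ on $C^+$, (G1) gives $\partial c(C)\le0$. Since $\pi'>0$ on $C^-$, (G1) for the reversed cycle gives $\partial c(C)\ge0$. Hence (G2) applies to both measures, and
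\[
\prod_{C^+}\frac\pi q>\prod_{C^+}\frac{\pi'}q=\prod_{C^-}\frac{\pi'}q>\prod_{C^-}\frac\pi q=\prod_{C^+}\frac\pi q .
\]
This is a contradiction.
\end{proof}

\subsection*{Product form}

\begin{lemma}\label{product}\
\begin{enumerate}[\rm(a)]
\item Let $\pi$ be a $(c,q)$-ground state with support $S$. Then $\pi(x,y)=f(x)g(y)q(x,y)\1_S(x,y)$, where $f$ and $g$ are positive on $\supp\pi_0$ and $\supp\pi_1$ respectively, and zero elsewhere. If $c=0$, the factor $\1_S$ can be omitted.
\item Let $s(x,y)=c(x,y)-\varphi(x)-\psi(y)$ be nonnegative. Then any finite measure of the form $f(x)g(y)q(x,y)\1_{\{s(x,y)=0\}}$ with $f,g\ge0$ is a $(c,q)$-ground state.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) View $S$ as the edge set of a bipartite graph. If $C^+$ and $C^-$ both lie in $S$, then $\partial c(C)=0$, by (G1) for $C$ and for its reverse. By (G2), the alternating sum of $\log(\pi/q)$ along every closed walk of the bipartite graph vanishes. So we can define $\log f$ and $\log g$ on each connected component by summing along paths from a base point. If $c=0$, then (G2) with $m=2$ shows that $(x,y'),(x',y)\in S$ implies $(x,y)\in S$. Hence $S=\supp\pi_0\times\supp\pi_1$.

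(b) We have $\partial c(C)=\sum_{C^+}s-\sum_{C^-}s$. If this is positive, then $s>0$ somewhere on $C^+$, which gives (G1). Suppose it is zero. Either $s$ vanishes on both lists, and both sides of (G2) equal $\prod f(x_i)g(y_i)$; or $s$ is positive somewhere on each list, and both sides vanish.
\end{proof}

\subsection*{Existence and convergence}

\begin{proposition}\label{static}\
\begin{enumerate}
\item For all $\mu_0,\mu_1\in\PX$, exactly one $(c,q)$-ground state $\pi$ has these marginals. It depends continuously on them in total variation.
\item A finite positive measure is a $(c,q)$-ground state if and only if it is locally optimal for $(c,q)$.
\item Let $q_k>0$ converge pointwise to $q$, and let $\mu_i^k\to\mu_i$ in $\PX$. Then the $(0,k^{-c}q_k)$-ground state $\pi^k$ with marginals $\mu^k_0,\mu^k_1$ converges to $\pi$ in total variation.
\end{enumerate}
\end{proposition}

\begin{proof}
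\emph{Locally optimal measures are ground states.} Let $\pi$ be locally optimal and positive on $C^+$. Put $\sigma=\sum_{e\in C^-}\delta_e-\sum_{e\in C^+}\delta_e$. For small $t>0$, the measure $\pi+t\sigma$ is nonnegative and has the same marginals as $\pi$. The cost changes by $-t\,\partial c(C)$, which proves (G1). If $\partial c(C)=0$, the right derivative of the entropy at $t=0$ must be nonnegative. This derivative is $\sum_{C^-}\log(\pi/q)-\sum_{C^+}\log(\pi/q)\in[-\infty,\infty)$. Hence $\prod_{C^+}\pi/q\le\prod_{C^-}\pi/q$. The last inequality is trivial if $\pi$ vanishes somewhere on $C^+$. Reversing the cycle gives (G2).

\emph{Proof of (1).} Uniqueness follows from Lemma \ref{comparison}. If the marginals are finitely supported, minimize first the cost and then the entropy over the compact set of couplings. The result is locally optimal, so it is a ground state.

In general, approximate the marginals by finitely supported ones. A sequence of probability measures on $\XX^2$ with convergent marginals is tight. As $\XX^2$ is countable, a subsequence converges in total variation. Conditions (G1) and (G2) pass to the limit, which proves existence. The same compactness and uniqueness give continuity.

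\emph{End of the proof of (2).} Let $\pi$ be a ground state and let $K\subset\XX$ be finite. The restriction of $\pi$ to $K^2$ is a ground state on $K$. By uniqueness, it is the lexicographic minimizer for its own marginals. Since $K$ is arbitrary, $\pi$ is locally optimal.

\emph{Proof of (3).} For every cycle,
\[
\prod_{C^+}\frac{\pi^k}{q_k}=k^{-\partial c(C)}\prod_{C^-}\frac{\pi^k}{q_k}.
\]
So every limit point of $\pi^k$ satisfies (G1) and (G2), and therefore equals $\pi$. Compactness concludes the proof.
\end{proof}

\subsection*{Proofs of Proposition \ref{schrodinger} and Corollary \ref{atomic}}
We have $0<R^k_{01}\le1$. The measure $f(X_0)g(X_1)R^k$ is the mixture of the bridges $R^{k,xy}$ with weights $f(x)g(y)R^k_{01}(x,y)$. By Lemma \ref{product}, the weights of this form are exactly the $(0,R^k_{01})$-ground states. Existence and uniqueness follow from Proposition \ref{static}.

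On $\{X_t=z\}$, the measure $\Lambda$ is the product of a measure on the past and a measure on the future. The density of $\Ph^k$ with respect to $\Lambda$ factorizes in the same way. So $\Ph^k$ is Markov.

Let $P$ solve \eqref{Sk} with finite entropy. The contribution of $\Omega^{xy}$ to this entropy is
\[
P_{01}(x,y)\Big[\log\frac{P_{01}(x,y)}{R^k_{01}(x,y)}+H(P^{xy}|R^{k,xy})\Big].
\]
Changing one bridge at a time shows that $P^{xy}=R^{k,xy}$ whenever $P_{01}(x,y)>0$. Changing finitely many weights shows that $P_{01}$ is locally optimal for $(0,R^k_{01})$. Hence $P=\Ph^k$.

For Corollary \ref{atomic}, let $\XX$ be the set of all atoms, extend $c$ arbitrarily to $\XX^2$, and absorb $\mu$ and $\nu$ into $f$ and $g$. Then apply Proposition \ref{static}-(3) with $q_k=1$ and $k=e^{1/\varepsilon}$.\qed

\section{Lazy random walks converge for all marginals}\label{sec-conv}

\subsection*{Bridges}
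Put $\rho_k=k^{d(X_0,X_1)-\ell}e^{-V_k}$. By Hypothesis ($J$) and dominated convergence, $V_k\to0$ on $\Omega$. So $0\le\rho_k\le1$ and $\rho_k\to\1_\Gamma$ pointwise. Moreover
\[
r_k(x,y)=\int_{\Omega^{xy}}\rho_k\,d\Lambda,\qquad R^{k,xy}=\frac{\rho_k\1_{\Omega^{xy}}}{r_k(x,y)}\,\Lambda .
\]
Define $\eta_k(x,y)=\int_{\Omega^{xy}}|\rho_k-\1_\Gamma|\,d\Lambda$. When $0<r(x,y)<\infty$,
\begin{equation}\label{eta}
|r_k-r|(x,y)\le\eta_k(x,y),\qquad\|R^{k,xy}-G^{xy}\|\le\frac{2\eta_k(x,y)}{r(x,y)}.
\end{equation}

\begin{lemma}\label{bridges}
The bridge $R^{k,xy}$ converges narrowly if and only if $0<r(x,y)<\infty$ and $\eta_k(x,y)\to0$.
\end{lemma}

\begin{proof}
Sufficiency follows from \eqref{eta}. Conversely, suppose that the bridge converges. As $\Omega_\zeta$ is open and closed, the limits $p(\zeta)=\lim_kR^{k,xy}(\Omega_\zeta)$ exist, and their sum over the chains from $x$ to $y$ is one. For each such chain,
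\begin{equation}\label{chain}
r_k(x,y)\,R^{k,xy}(\Omega_\zeta)\sim k^{d(x,y)-\ell(\zeta)}\Lambda(\Omega_\zeta).
\end{equation}
Choose $\zeta$ with $p(\zeta)>0$. If there were a shorter chain $\zeta'$, then \eqref{chain} would give $R^{k,xy}(\Omega_{\zeta'})\to\infty$. So $\zeta$ is a geodesic, and $r_k(x,y)$ tends to $a=\Lambda(\Omega_\zeta)/p(\zeta)\in(0,\infty)$. By \eqref{chain} again, $p(\zeta')=G(\Omega_{\zeta'})/a$ for every chain $\zeta'$ from $x$ to $y$. Summing gives $a=r(x,y)$. Scheff\'e's lemma now yields $\eta_k(x,y)\to0$.
\end{proof}

\begin{lemma}\label{balls}
Assume that balls are finite, and fix $x,y$. Then $0<r(x,y)<\infty$, and there is a $\delta>0$ such that
\begin{enumerate}[\rm(i)]
\item every non-geodesic chain from $x$ to $y$ has length at least $d(x,y)+\delta$;
\item every edge that meets a geodesic from $x$ to $y$ has length at least $\delta$.
\end{enumerate}
For any such $\delta$, we have $\eta_k(x,y)=O(k^{-\delta})$.
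\end{lemma}

\begin{proof}
A chain from $x$ of length at most $L$ stays in a finite ball, in which edge lengths are bounded below. So there are finitely many such chains. This gives $0<r(x,y)<\infty$ and (i). It also gives (ii), since every vertex is isolated for $d$.

On $\Gamma\cap\Omega^{xy}$, the function $V_1$ is bounded and $1-\rho_k\le V_k\le k^{-\delta}V_1$. The rest of $\Omega^{xy}$ contributes at most $k^{d(x,y)}R^k(X_0=x,\ \ell\ge L)$ to $\eta_k$, where $L=d(x,y)+\delta$. A path in this event first follows one of the finitely many chains $(z_0,\dots,z_n)$ of length less than $L$, and then makes a jump that brings its length to $L$ or more. For a given chain, the probability of such a beginning is at most
\[
k^{-L}\prod_{i=0}^n\int_0^1J_{t,z_i}(\XX)\,dt .
\]
So this contribution is also $O(k^{-\delta})$.
\end{proof}

\subsection*{Proof of Proposition \ref{criteria}}
Case (a) follows from Lemmas \ref{balls} and \ref{bridges}. In case (b), $r>0$ and $\Lambda(X_0=x)\le\exp\int_0^1\sup_zJ_{t,z}(\XX)\,dt<\infty$. So $r<\infty$, and $\eta_k\to0$ by dominated convergence.\qed

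\subsection*{Proof of Theorem \ref{main}}
By Lemma \ref{bridges} and \eqref{eta}, we have $0<r<\infty$, $r_k\to r$ pointwise, and $\|R^{k,xy}-G^{xy}\|\to0$ for all $x,y$. Statement (1) is Proposition \ref{static}-(1,2). The plan $\ph^k$ is a $(0,k^{-d}r_k)$-ground state. So Proposition \ref{static}-(3) gives $\|\ph^k-\ph\|\to0$, also when the marginals vary with $k$. Finally,
\begin{equation}\label{mixture}
\|\ph^k-\ph\|\le\|\Ph^k-\Ph\|\le\|\ph^k-\ph\|+\sum_{x,y}\ph(x,y)\,\|R^{k,xy}-G^{xy}\|,
\end{equation}
and the sum tends to zero by dominated convergence.\qed

\section{Structure of the limiting walk}\label{sec-dyn}

We prove Theorem \ref{dynamics}. Let $S=\supp\ph$.

\subsection*{Optimality}
Decomposing a permutation into cycles and using (G1), we see that every finite list in $S$ has zero excess. By \eqref{KR} and a diagonal extraction, there is a $1$-Lipschitz function $u$ with $u(y)-u(x)=d(x,y)$ on $S$. Let $u_n$ be $u$ truncated to $[-n,n]$. For any coupling $\pi$ of $\mu_0,\mu_1$,
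\[
\int[u_n(y)-u_n(x)]\,d\ph=\int[u_n(y)-u_n(x)]\,d\pi\le\int d\,d\pi .
\]
On $S$ the integrand is nonnegative and tends to $d$. Fatou's lemma gives $\int d\,d\ph\le\int d\,d\pi$. Since $\Ph(\Gamma)=1$, this proves (1).

\subsection*{The density}
Take $f,g$ from Lemma \ref{product}-(a). Then $\Ph=f(X_0)g(X_1)\1_S(X_0,X_1)\1_\Gamma\Lambda$. A geodesic with endpoints in $S$ lies in $\Omega_\EE$ by definition. For (2), it remains to prove the converse: if a chain $\zeta=(z_0,\dots,z_n)$ from $x\in\supp\mu_0$ to $y\in\supp\mu_1$ has all its steps in $\EE$, then it is a geodesic and $(x,y)\in S$.

For $1\le i\le n$, choose $(a_i,b_i)\in S$ with
\[
d(a_i,b_i)=d(a_i,z_{i-1})+d(z_{i-1},z_i)+d(z_i,b_i).
\]
Choose also $(a_0,b_0)\in S$ with $a_0=x$, and $(a_{n+1},b_{n+1})\in S$ with $b_{n+1}=y$. Consider the cycle $C=(a_0,b_0,\dots,a_{n+1},b_{n+1})$. Then $C^+$ lies in $S$, and $C^-$ consists of $(x,y)$ and the pairs $(a_{i+1},b_i)$, $0\le i\le n$. Summing the inequalities $d(a_{i+1},b_i)\le d(a_{i+1},z_i)+d(z_i,b_i)$ gives
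\[
\partial d(C)\ge\ell(\zeta)-d(x,y)\ge0 .
\]
By (G1), $\partial d(C)=0$, so $\zeta$ is a geodesic. By (G2), $\ph$ is positive on $C^-$, so $(x,y)\in S$.

\subsection*{The jump rates}
The density in (2) factorizes at every time $t$, so $\Ph$ is Markov. If $\Ph_t(z)>0$, then $0<g_t(z)<\infty$, and the law of the future given $X_t=z$ is $g(X_1)\1_{\Omega_\EE}\Lambda_{t,z}/g_t(z)$. Under this law, there is no jump in $(t,s]$ with probability $g_s(z)/g_t(z)$. The first jump occurs in $ds$ and leads to $w$ with probability $\1_\EE(z,w)J_{s,z}(w)g_s(w)\,ds/g_t(z)$. The quotient of these expressions is the rate stated in (3).\qed

\section{The sharp exponent}\label{sec-rate}

\subsection*{The static estimate}

\begin{proposition}\label{staticrate}
Let $K$ be a finite set and let $c$ be a cost on $K^2$ that has an obstruction. Let $q_k\to q$ be positive functions on $K^2$. Let $\pi^k$ and $\pi$ be the $(0,k^{-c}q_k)$- and $(c,q)$-ground states with the same marginals $\mu_0,\mu_1$.
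\begin{enumerate}
\item Uniformly in the marginals, $\|\pi^k-\pi\|=O\big(k^{-\gamma(c)}+\max|q_k-q|\big)$.
\item For an obstruction $F$ and the marginals of Theorem \ref{rate}-(2), we have\\ $\liminf_kk^{\Delta(F)/|F|}\|\pi^k-\pi\|>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{product}, $\pi^k=f(x)g(y)k^{-c}q_k$. So for any list $F=((x_i,y_i))_{i\le m}$ and any permutation $\tau$ that attains the minimum in $\Delta(F)$,
\begin{equation}\label{perm}
\prod_i\frac{\pi^k}{q_k}(x_i,y_i)=k^{-\Delta(F)}\prod_i\frac{\pi^k}{q_k}(x_{\tau(i)},y_i).
\end{equation}

(1) Choose $A$ with $\max q_k/\min q_k\le A$ for all large $k$, and put $T=\{\pi^k>Ak^{-\gamma(c)}\}$. For an obstruction $F$, \eqref{perm} and $\pi^k\le1$ give
\[
\prod_F\pi^k\le A^mk^{-\Delta(F)}\le\big(Ak^{-\gamma(c)}\big)^m .
\]
So $T$ contains no obstruction, and hence $\Delta(T)=0$. Choose $\varphi,\psi$ such that $s=c-\varphi(x)-\psi(y)$ is nonnegative on $K^2$ and vanishes on $T$. The measure
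\[
\pi'=\frac q{q_k}\,\1_{\{s=0\}}\,\pi^k=f(x)k^{-\varphi(x)}\;g(y)k^{-\psi(y)}\;q\,\1_{\{s=0\}}
\]
is a $(c,q)$-ground state, by Lemma \ref{product}-(b). It satisfies
\[
\|\pi'-\pi^k\|\le\alpha_k:=|K|^2Ak^{-\gamma(c)}+\max|q/q_k-1| .
\]
Its marginals are therefore within $\alpha_k$ of $\mu_0$ and $\mu_1$. Lemma \ref{comparison} gives $\|\pi'-\pi\|\le2|K|^2\alpha_k$. Since $\alpha_k$ does not depend on the marginals, (1) follows.

(2) Let $n_0(x)$ and $n_1(y)$ be the multiplicities of $x$ among the $x_i$ and of $y$ among the $y_i$. The matrix
\[
M_{ji}=\frac{m\,\pi(x_j,y_i)}{n_0(x_j)\,n_1(y_i)}
\]
is doubly stochastic. By Birkhoff's theorem it is a mixture of permutations. As $\pi$ minimizes the cost, each of them attains the minimum in $\Delta(F)$. None has a fixed point $i$, since otherwise $F$ without its $i$th pair would still have positive excess. Hence $\pi(x_i,y_i)=0$ for all $i$.

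Let $\tau$ be one of these permutations. Then $\pi^k(x_{\tau(i)},y_i)\to\pi(x_{\tau(i)},y_i)>0$ for all $i$. By \eqref{perm}, $k^{\Delta(F)}\prod_i\pi^k(x_i,y_i)$ has a positive limit. We conclude with
\[
\|\pi^k-\pi\|\ge\max_i\pi^k(x_i,y_i)\ge\Big(\prod_i\pi^k(x_i,y_i)\Big)^{1/m}.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{rate}}
For $x\ne y$, the list $((x,y),(y,x))$ is an obstruction with excess $2d(x,y)$. So every edge has length at least $\gamma$. By \eqref{KR}, the steps of a chain $\zeta$ from $x$ to $y$ form a list of excess $\ell(\zeta)-d(x,y)$. If this is positive, the list contains an obstruction. By \eqref{KR} again, passing to a sublist does not increase the excess. Hence $\ell(\zeta)-d(x,y)\ge\gamma$.

Statement (1) is trivial if $\gamma=0$. Otherwise, Lemma \ref{balls} applies with $\delta=\gamma$, and $\eta_k=O(k^{-\gamma})$ on $K^2$. We may assume $|K|\ge2$. Obstructions in $K^2$ are obstructions in $\XX^2$, so (1) follows from \eqref{eta}, \eqref{mixture} and Proposition \ref{staticrate}-(1). Statement (2) follows from \eqref{mixture} and Proposition \ref{staticrate}-(2). If $\XX$ is finite, the infimum defining $\gamma$ is attained, which gives the last assertion.\qed

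\subsection*{Proof of Corollary \ref{values}}
\emph{Reduction to edges.} Let $F$ be an obstruction. Replace each of its pairs by the steps of a geodesic. By \eqref{KR} the excess is unchanged, so the new list contains an obstruction $F'$ with $\Delta(F')\le\Delta(F)$. Since proper sublists of $F$ have zero excess, $F'$ contains a step of each geodesic. Hence $|F'|\ge|F|$. So $\gamma$ may be computed from the obstructions that consist of oriented edges.

\emph{A lower bound.} Suppose that every simple cycle of the graph has at most $L$ edges, where $L\ge2$. Let $F=((x_i,y_i))_{i\le m}$ be an obstruction made of edges, with excess $\Delta$ and optimal permutation $\tau$. Form closed walks by following the \emph{marked} step from $x_i$ to $y_i$, then an unmarked geodesic from $y_i$ to $x_{\tau(i)}$, and so on. In total there are $\Delta$ more marked steps than unmarked ones.

Split these walks into closed walks without repeated vertices. Each has at most $L$ steps. One of them has more marked steps than unmarked steps; call these numbers $m'$ and $n'$. By \eqref{KR}, its marked steps form a list of excess at least $m'-n'>0$. By minimality this list is $F$. Thus $m'=m$ and $\Delta\ge m-n'$, so that
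\[
2m-\Delta\le m+n'\le L .
\]
The excess is an integer. If $\Delta=1$, then $m\le\lceil L/2\rceil$. If $\Delta\ge2$, then $\Delta/m\ge2\Delta/(L+\Delta)\ge4/(L+2)\ge2/L$. In both cases $\Delta/m\ge1/\lceil L/2\rceil$. Hence $\gamma\ge1/\lceil L/2\rceil$.

\emph{Examples.} We always have $\gamma\le1$, and for a tree we may take $L=2$. So $\gamma=1$ for trees.

In a complete graph, a list of oriented edges has zero excess if and only if no vertex ends one edge and starts another. So the obstructions made of edges have two elements. Those on three distinct vertices have excess one, and $\gamma=1/2$.

With $N$ vertices we may take $L=N$. On the cycle with $2n+1$ vertices, $n+1$ consecutive edges with the same orientation have excess one. Any $n$ of them have zero excess: let $u$ increase by one along these, decrease by one along $n$ other edges, and be constant on the last edge. Hence $\gamma\le1/(n+1)$. Attaching a leaf does not affect this obstruction. This settles $N=2n+1$ and $N=2n+2$ for $n\ge1$, and the case $N=2$ is a tree.\qed

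\section{Lattices}\label{sec-lattice}

We prove Theorem \ref{lattice}. Here $R^k_{01}(x,y)=e^{-2D/k}\prod_{i=1}^DI(y_i-x_i)$, where
\begin{equation}\label{bessel}
I(n)=\sum_{j\ge0}\frac{k^{-|n|-2j}}{j!\,(|n|+j)!},\qquad\frac{k^{-|n|}}{|n|!}\le I(n)\le\theta\,\frac{k^{-|n|}}{|n|!},\qquad\theta=e^{1/k^2}.
\end{equation}

\subsection*{The excess length on $\ZZ$}

\begin{lemma}\label{excess}
Let $D=1$, $k\ge2$, and let $\mu_0,\mu_1$ be finitely supported. Then
\[
e(k):=E_{\Ph^k}\,\ell-W_1(\mu_0,\mu_1)\le\frac2k+\frac6{k^2}.
\]
\end{lemma}

\begin{proof}
Under the bridge from $x$ to $y$ we have $\ell=|y-x|+2j$, where the law of $j$ is proportional to the terms of the series $I(y-x)$. Shifting the index in this series shows that $j$ has mean at most $k^{-2}$. Hence
\begin{equation}\label{back}
E_{\Ph^k}\big(\ell-|X_1-X_0|\big)\le2k^{-2}.
\end{equation}

Write $\pi=\ph^k$, $\Phi^+_z=\pi(x\le z<y)$ and $\Phi^-_z=\pi(y\le z<x)$. Then $\int d\,d\pi=\sum_z(\Phi^+_z+\Phi^-_z)$. The formula for $W_1$ in terms of distribution functions gives $W_1=\sum_z|\Phi^+_z-\Phi^-_z|$. Therefore
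\begin{equation}\label{flows}
\int d\,d\pi-W_1=2\sum_z\min(\Phi^+_z,\Phi^-_z)\le2\sum_z\sqrt{\Phi^+_z\Phi^-_z}.
\end{equation}

Let $x,y'\le z$ and $x',y>z$. Put $a=z-x$, $b'=z-y'$, $a'=x'-z-1$ and $b=y-z-1$. Then
\[
|y-x|=a+b+1,\quad|y'-x'|=a'+b'+1,\quad|y'-x|=|a-b'|,\quad|y-x'|=|a'-b|.
\]
Moreover $|a-b'|!\,|a'-b|!\le a!\,b'!\,a'!\,b!\le(a+b+1)!\,(a'+b'+1)!$. The product form of $\pi$ and \eqref{bessel} therefore give
\[
\pi(x,y)\,\pi(x',y')\le\theta^2k^{-2}\cdot k^{-2\min(a,b')}\pi(x,y')\cdot k^{-2\min(a',b)}\pi(x',y).
\]
Summing over the four points yields $\Phi^+_z\Phi^-_z\le\theta^2k^{-2}U_zU'_z$, where
\[
U_z=\sum_{x,y\le z}k^{-2(z-\max(x,y))}\pi(x,y),\qquad U'_z=\sum_{x,y>z}k^{-2(\min(x,y)-z-1)}\pi(x,y).
\]
Now $\sum_zU_z=\sum_zU'_z=(1-k^{-2})^{-1}$. By the Cauchy--Schwarz inequality, \eqref{flows} is at most
\[
\frac{2\theta}{k(1-k^{-2})}\le\frac2{k(1-k^{-2})^2}\le\frac2k+\frac8{k^3}\le\frac2k+\frac4{k^2}.
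\]
Adding \eqref{back} completes the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{lattice}-(1)}
By Proposition \ref{static}-(1), both $\Ph$ and $\Ph^k$ are continuous in the marginals. Relative entropy is jointly lower semicontinuous. So we may assume that the marginals are finitely supported. Then $\log(d\Ph^k/dR^k)$ is the sum of a function of $X_0$ and a function of $X_1$, each bounded on the relevant support. For any $P$ with these marginals and $E_P\ell<\infty$, it follows that
\begin{equation}\label{pyth}
H(P|\Ph^k)+H(\Ph^k|R^k)=H(P|R^k)=H(P|\Lambda)+(\log k)\,E_P\ell+2/k .
\end{equation}
Put $h(k)=H(\Ph^k|R^k)-W_1\log k-2/k$. Taking $P=\Ph$ in \eqref{pyth} gives
\[
H(\Ph|\Ph^k)=H(\Ph|\Lambda)-h(k).
\]
Taking $P=\Ph^k$, once with parameter $k$ and once with parameter $k'>k$, gives
\begin{equation}\label{increment}
h(k')-h(k)\le e(k)\log(k'/k).
\end{equation}
Since $\int d\,d\ph^k\ge W_1$, we also have
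\[
h(k)\ge H(\ph^k|r_k)-2/k\ \underset{k\to\infty}\longrightarrow\ H(\ph|r)=H(\Ph|\Lambda).
\]
Sum \eqref{increment} along the sequence $k,\lambda k,\lambda^2k,\dots$, where $\lambda>1$, and use Lemma \ref{excess}. This gives
\[
H(\Ph|\Ph^k)\le\log\lambda\,\Big(\frac2{k(1-\lambda^{-1})}+\frac6{k^2(1-\lambda^{-2})}\Big).
\]
Letting $\lambda\downarrow1$ proves the upper bound.

For the lower bound, let $\mu_0=\mu_1$ be uniform on $\{1,\dots,N\}$, with $N\ge2$. Then $\Ph$ is carried by constant paths, and $H(\Ph|R^k)=-\log N+2/k$. Let $Q$ be the stationary walk on $\{1,\dots,N\}$ with rate $1/k$ along each edge of this segment. We have $Q$-almost surely
\[
\frac{dQ}{dR^k}=\frac1N\exp\Big(\frac1k\int_0^1\1_{\{X_t\in\{1,N\}\}}\,dt\Big),
\]
so $H(Q|R^k)=-\log N+2/(Nk)$. By \eqref{pyth},
\[
H(\Ph|\Ph^k)\ge H(\Ph|R^k)-H(Q|R^k)=\frac2k\Big(1-\frac1N\Big).
\]
Let $N\to\infty$.\qed

\subsection*{Proof of Theorem \ref{lattice}-(2)}
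Choose $2\le k_1<k_2<\cdots\to\infty$ such that $\varepsilon(k)\le2^{-j-1}$ for $k>k_j$. Choose integers $n_j\ge1$ with $\binom{2n_j}{n_j}\ge3k_j^2$. In the plane of the first two coordinates, put
\[
a_j=(-n_j,2j),\qquad b_j=(n_j,2j),\qquad v_j=(0,2j+1).
\]
With $p_j=2^{-j-1}$, let
\[
\mu_0=\sum_{j\ge1}p_j(\delta_{a_j}+\delta_{v_j}),\qquad\mu_1=\sum_{j\ge1}p_j(\delta_{b_j}+\delta_{v_j}).
\]
Let $u$ be the first coordinate function. The only pairs in $\supp\mu_0\times\supp\mu_1$ with $u(y)-u(x)=d(x,y)$ are the $(a_j,b_j)$ and the $(v_j,v_j)$. By Lemma \ref{product}-(b) and uniqueness,
\[
\ph=\sum_jp_j\big(\delta_{(a_j,b_j)}+\delta_{(v_j,v_j)}\big).
\]

Let $j\ge2$ and $k_{j-1}<k\le k_j$. By \eqref{bessel} and $\theta^4\le3$,
\[
\frac{\ph^k(a_j,v_j)\,\ph^k(v_j,b_j)}{\ph^k(a_j,b_j)\,\ph^k(v_j,v_j)}
=\frac{I(n_j)^2\,I(1)^2}{I(2n_j)\,I(0)^3}\ge\frac1{\theta^4k^2}\binom{2n_j}{n_j}\ge1 .
\]
Put $\alpha=\ph^k(a_j,b_j)$ and $\beta=\ph^k(v_j,v_j)$. The first marginal constraint bounds the numerator on the left by $(p_j-\alpha)(p_j-\beta)$. Hence $\alpha\beta\le(p_j-\alpha)(p_j-\beta)$, that is, $\alpha+\beta\le p_j$. The same two pairs carry mass $2p_j$ under $\ph$. Therefore
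\[
\|\Ph^k-\Ph\|\ge\|\ph^k-\ph\|\ge2p_j=2^{-j}\ge\varepsilon(k).
\]
This holds for every $k>k_1$.\qed

\begin{thebibliography}{GNB22}

\bibitem[BD89]{BD89} M.~Balinski and G.~Demange. An axiomatic approach to proportionality between matrices. \emph{Math. Oper. Res.} 14 (1989), 700--719.

\bibitem[BGN22]{BGN22} E.~Bernton, P.~Ghosal and M.~Nutz. Entropic optimal transport: geometry and large deviations. \emph{Duke Math. J.} 171 (2022); arXiv:2102.04397.

\bibitem[CS94]{CS94} R.~Cominetti and J.~San Mart\'in. Asymptotic analysis of the exponential penalty trajectory in linear programming. \emph{Math. Programming} 67 (1994), 169--187.

\bibitem[DL18]{DL18} S.~Di Marino and J.~Louet. The entropic regularization of the Monge problem on the real line. \emph{SIAM J. Math. Anal.} 50 (2018), 3451--3477.

\bibitem[GNB22]{GNB22} P.~Ghosal, M.~Nutz and E.~Bernton. Stability of entropic optimal transport and Schr\"odinger bridges. \emph{J. Funct. Anal.} 283 (2022); arXiv:2106.03670.

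\bibitem[Gw\'o26]{Gwo26} M.~Gw\'o\'zd\'z. Entropic optimal transport need not select a zero-temperature limit. arXiv:2607.16881.

\bibitem[Hil14]{Hil14} E.~Hillion. $W_{1,+}$-interpolation of probability measures on graphs. \emph{Electron. J. Probab.} 19 (2014), no.~92, 1--29.

\bibitem[L\'eo14]{Leo14} C.~L\'eonard. A survey of the Schr\"odinger problem and some of its connections with optimal transport. \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1533--1574.

\bibitem[L\'eo16]{Leo16} C.~L\'eonard. Lazy random walks and optimal transport on graphs. \emph{Ann. Probab.} 44 (2016), 1864--1915; arXiv:1308.0226.

\bibitem[Ley25]{Ley25} A.~Ley. Entropic selection for optimal transport on the line with distance cost. arXiv:2512.05282.

\bibitem[McC97]{McC97} R.~McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem[NZ26]{NZ26} M.~Nutz and C.~Zhong. Entropic regularization of Monge's problem. arXiv:2604.21578.

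\bibitem[Puk14]{Puk14} F.~Pukelsheim. Biproportional scaling of matrices and the iterative proportional fitting procedure. \emph{Ann. Oper. Res.} 215 (2014), 269--283.

\bibitem[Sam22]{Sam22} P.-M.~Samson. Entropic curvature on graphs along Schr\"odinger bridges at zero temperature. \emph{Probab. Theory Related Fields} 184 (2022); arXiv:2003.05179.

\bibitem[SGG11]{SGG11} M.~Sharify, S.~Gaubert and L.~Grigori. Solution of the optimal assignment problem by diagonal scaling algorithms. arXiv:1104.3830.

\bibitem[Vil09]{Vil09} C.~Villani. \emph{Optimal Transport. Old and New}. Springer, 2009.

\bibitem[Wee18]{Wee18} J.~Weed. An explicit analysis of the entropic penalty in linear programming. \emph{Conference on Learning Theory}, 2018; arXiv:1806.01879.

\end{thebibliography}

\end{document}
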